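# Minimax rates and adaptation in extreme quantile regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax rate for estimating an extreme conditional quantile curve under Hölder smoothness and a second-order von Mises condition. The result covers every real extreme-value index γ, and levels ranging from central to far beyond the sample, including the endpoint of the support. The rate has phase transitions at γ = −s/(2s+d) and γ = −1/2, where s is the smoothness and d the dimension. The upper and lower bounds match up to constants away from these two values, and up to logarithms at them. We obtain simultaneous confidence bands of optimal width. We also construct an estimator that adapts, up to logarithms, to the smoothness and the second-order parameter at once.

## 1. Introduction

Let $(X_i,Y_i)$, $i\le n$, be i.i.d. in $[0,1]^d\times\mathbb R$. Let $q(\beta|x)$ be the value that $Y$ exceeds with probability $\beta$ given $X=x$.

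Daouia, Gardes and Girard [1] estimate $q(\beta|x)$ for $\beta\to0$ by kernel smoothing at an intermediate level, followed by extrapolation. They prove asymptotic normality for any sign of the conditional extreme-value index $\gamma(x)$. They leave open the joint optimal choice of bandwidth and level, and they warn that the curse of dimensionality is worse in the tails. Behind both issues is a more basic question: how accurately can $q(\beta|\cdot)$ be estimated by any method?

**Previous results.** Write $\rho>0$ for the absolute value of the second-order parameter.

- *No covariates.* Minimax bounds are due to Hall and Welsh [2], Drees [3] and Novak [4]. Adaptation to $\rho$ for heavy tails is treated in [5–7].
- *With covariates.* Durrieu et al. [8] prove rates for Pareto-type tails with an adaptive threshold. Yoshida [9] studies additive generalized Pareto regression above a given threshold function with exceedance probability $\alpha$. For an index of fixed sign, larger than $-s/(2s+1)$, he obtains the sup-norm bound $(n\alpha/\log n)^{-s/(2s+1)}+\alpha^\rho$ for shape and log-scale. These are upper bounds. See [10] for a recent survey.
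- *The endpoint $\beta=0$.* Local extremes give the rate $n^{-1/(1/|\gamma|+d/s)}$ [11–13]; see [14] for the sup norm. For $d=1$, Jirak, Meister and Reiß [13] attain this rate adaptively. They prove it optimal in a class that restricts only the leading behaviour of the tail. Hall, Nussbaum and Stern [15] treat non-sharp boundaries using many order statistics in a single strip.

To my knowledge, the minimax rate for extreme conditional quantile curves was unknown apart from these endpoint results. I also know of no estimator proved to adapt optimally to both $s$ and $\rho$.

This paper settles both questions, up to the logarithmic factors stated below. For $-1/2<\gamma<0$, the optimal rate beyond the sample is polynomially faster than both the rate in [1] and the local-extremes rate. The reason is that the gaps between high quantile curves shrink together with their Hölder norms. The fine spatial structure of an extreme curve can therefore be learned from central quantiles, where data are plentiful.

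## 2. Model and results

Fix $L\ge1$ and assume that $X$ has a density with values in $[1/L,L]$. For $t\ge1$ put

$$Q_t(x)=q(e^{-t}|x),\qquad a_t=\partial_tQ_t>0,\qquad \xi_t=\partial_t\log a_t,$$

with $\xi_t(x)$ jointly continuous. In terms of the conditional survival function, $\xi_t=\bar F\bar F''/(\bar F')^2-1$ evaluated at $Q_t$. So the von Mises condition (A.1) of [1] says exactly that $\xi_t(x)\to\gamma(x)$. The endpoint is $Q_\infty$.

Let $p=\lceil s\rceil-1$. The Hölder norm $\|\cdot\|_s$ is the maximum of the sup norms of the derivatives of order at most $p$ and the $(s-p)$-Hölder constants of those of order $p$. For $s,\rho\in[1/L,L]$, the class $\mathcal F(s,\rho)$ is defined by

$$\|Q_1\|_s,\ \|\log a_1\|_s,\ \|\xi_t\|_s\le L,\qquad |\xi_t(x)-\gamma(x)|\le Le^{-\rho t}\qquad(t\ge1).\tag{1}$$

Nothing is assumed below $Q_1$, and $\gamma(\cdot)$ may change sign. For suitable $L$, the class contains generalized Pareto regression models with Hölder location, log-scale and shape. It also contains Hölder location–scale models whose error satisfies the last condition in (1).

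### The rate

Set

$$m=\frac n{\log n},\qquad w=\frac s{2s+d},\qquad r(t)=\Big(\frac{e^t}m\Big)^w,\qquad \tau=\frac{w\log m}{w+\rho},$$

$$\varepsilon=r(\tau)=e^{-\rho\tau}=m^{-1/(2+d/s+1/\rho)},\qquad H_\gamma(v)=1+\int_0^vze^{\gamma z}\,dz.$$

For $\gamma<0$ write $g=-\gamma$ and $\delta=m^{-1/(1/g+d/s)}$. With $u=t\wedge\tau$ and $v=t-u$, define

$$R_{s,\rho}(t,\gamma)=\begin{cases}e^{\gamma u}\,r(u)\,H_\gamma(v),&\gamma>-w,\\ m^{-w},&-1/2\le\gamma\le-w,\\ \delta+e^{\gamma t}\,r(u)\,(1+v),&\gamma<-1/2.\end{cases}\tag{2}$$

The last line equals $\delta$ at $t=\infty$.

Fix a small $\eta>0$, so that $\eta\le w/2$ for all $s\in[1/L,L]$. The symbols $\lesssim$, $\asymp$, $c$, $C$ involve constants depending only on $d,L,\eta$. The symbol $\lessapprox$ allows a further factor $(\log n)^C$.

### The estimator

Let $\mathcal D$ be the set of dyadic cubes of volume at least $1/n$. For $B\in\mathcal D$ and a candidate $\tilde Q$, put

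$$N_B=\#\{i:X_i\in B\},\qquad N_B(t;\tilde Q)=\#\{i:X_i\in B,\ Y_i>\tilde Q_t(X_i)\}.$$

Call $\tilde Q$ *accepted* if

$$\Big|\sqrt{N_B(t;\tilde Q)}-\sqrt{N_Be^{-t}}\Big|\le3\sqrt{\log n}\qquad\text{for all }B\in\mathcal D,\ t\ge1.\tag{3}$$

This is a multiscale sign test in the tradition of [16, 17], run at all levels at once. Any accepted member of $\mathcal F(s,\rho)$ serves as the estimator.

**Theorem 1 (upper bound).** Let $Q\in\mathcal F(s,\rho)$ be the true model. For every $n\ge3$ it is accepted with probability at least $1-4n^{-2}$.

For $n\ge n_0(d,L,\eta)$, the following holds with probability at least $1-1/n$. For every accepted $\tilde Q\in\mathcal F(s,\rho)$, every $x$, and every $t\in[2,\infty]$ such that $t\le1/\varepsilon$ or $\gamma(x)\le-\eta$,

$$|\tilde Q_t(x)-Q_t(x)|\lessapprox R_{s,\rho}(t,\gamma(x)).$$

If $|\gamma(x)+w|\ge\eta$, this holds with $\lesssim$. If $\gamma(x)\ge-w+\eta$, then also $|\tilde\gamma(x)-\gamma(x)|\lesssim\varepsilon$.

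**Theorem 2 (lower bound).** Fix $\gamma_0\in(-L,L)\setminus\{-1/2\}$. Let $t=t_n\in[2,\infty]$, with $t\le1/\varepsilon$ if $\gamma_0\ge0$. There is $c>0$, depending also on $\gamma_0$, such that

$$\inf_{\hat Q}\ \sup_{Q\in\mathcal F(s,\rho),\ \|\gamma-\gamma_0\|_\infty\le\varepsilon}\ \mathbb P\big(\|\hat Q-Q_t\|_\infty\ge c\,R_{s,\rho}(t,\gamma_0)\big)\to1,$$

where the infimum is over all estimators. For $\gamma_0=-1/2$ the same holds with $n^{-w}$ in place of $R$. For $\gamma_0>-1/2$ it also holds for estimating $\gamma(\cdot)$, with $\varepsilon$ in place of $R$.

When $s$ and $\rho$ are unknown, fix $(t,x)$ and consider all triples $(\tilde s,\tilde\rho,\tilde Q)$ with $\tilde s,\tilde\rho\in[1/L,L]$ and $\tilde Q\in\mathcal F(\tilde s,\tilde\rho)$ accepted. Choose one that minimizes $R_{\tilde s,\tilde\rho}(t,\tilde\gamma(x))$ up to a factor 2. Put $\hat Q^{\rm ad}_t(x)=\tilde Q_t(x)$, or $0$ if there is no such triple.

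**Theorem 3 (adaptation).** Let $Q\in\mathcal F(s,\rho)$ for any $s,\rho\in[1/L,L]$, and let $n\ge n_0(d,L,\eta)$. With probability at least $1-1/n$, whichever triples are chosen,

$$|\hat Q^{\rm ad}_t(x)-Q_t(x)|\lessapprox R_{s,\rho}(t,\gamma(x))$$

for all $x$ and all $t\in[2,\infty]$ such that $t\le L\log n$ or $\gamma(x)\le-\eta$.

The rate is stable in $\gamma$:

$$R(t,\gamma)\asymp R(t,\gamma')\quad\text{if }|\gamma-\gamma'|\le n^{-c}\text{ and either }t|\gamma-\gamma'|\lesssim1\text{ or }\gamma\le-\eta.\tag{4}$$

Indeed, the formulas in (2) agree up to constants at the two junctions. Within each formula, $\log R$ is Lipschitz in $\gamma$ with constant $O(t+\log n)$. For $\gamma\le-\eta/2$, replacing $t$ by $t\wedge\log m$ changes $R$ by a bounded factor. By (4), Theorems 1 and 2 concern the same rate.

### Consequences

*Confidence bands.* The envelope of the accepted members of $\mathcal F(s,\rho)$ has finite-sample coverage, simultaneously over all $x$ and $t$. Its width has the optimal order, up to logarithms at the two critical values.

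*Dimension.* For $\gamma>0$ and $t>\tau$, the optimal relative error is $\varepsilon(1+t-\tau)$. The costs of dimension and of extrapolation add, in the quantity $2+d/s+1/\rho$.

*Frontiers.* The optimal rate for the endpoint is $m^{-\vartheta}$, up to logarithms at the critical values, where

$$\vartheta=\frac{g+\rho}{1+2\rho+\rho d/s}\ \ (g<w),\qquad \vartheta=w\ \ (w\le g\le\tfrac12),\qquad \vartheta=\frac1{1/g+d/s}\ \ (g>\tfrac12).$$

In the middle range, the frontier is as easy to estimate as a central quantile curve, whatever the value of $\rho$.

*Comparison with [1].* Let $s\le1$ and $0<g<1/2$. Corollary 2 of [1] gives an error of order $\alpha^gk^{-1/2}$, where $k=nh^d\alpha$. For the model $Q_1(x)=c|x-x_0|^s$, $\xi_t=-g+ce^{-\rho t}$, its conditions at $x_0$ require $k^{-1/2}\gg\alpha^\rho+h^s\alpha^{-g}$. The resulting exponent is at most $(g+\rho)/(1+2\rho+(g+\rho)d/s)$, which is strictly below $\vartheta$.

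**What is not proved.** The exact logarithmic factors remain open at $\gamma\in\{-w,-1/2\}$ and in Theorem 3. The case $\rho=0$, which includes Gaussian tails, is not covered. The estimators are defined by a feasibility problem, and no efficient algorithm is claimed.

## 3. Preliminaries

Throughout, $n$ is large. We write $\gamma_\pm$ for the positive and negative parts of $\gamma$. Put $\bar t=\frac{L+1}{L+2}\log m$. For all $s,\rho\in[1/L,L]$ we have $\tau+2\le\bar t$ and $r(\bar t)\le n^{-c}$.

### The good event

Let $Z$ be binomial with mean $\mu$. Chernoff's bound and the inequality $k\log(k/\mu)-k+\mu\ge(\sqrt k-\sqrt\mu)^2$ give

$$\mathbb P(|\sqrt Z-\sqrt\mu|\ge z)\le2e^{-z^2}.$$

Given the design, $N_B(t;Q)$ is binomial with mean $N_Be^{-t}$. Apply the bound with $z=2\sqrt{\log n}$, at $t=1$ and wherever this mean is a positive integer. There are at most $2n$ cubes and at most $n$ such levels per cube. Between these levels the count is monotone, and the square root of its mean changes by at most 1. Hence $Q$ is accepted with probability at least $1-4n^{-2}$.

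The same bound shows that, with probability $1-O(n^{-2})$,

$$N_B\asymp n|B|\qquad\text{for all }B\in\mathcal D\text{ with }m|B|\ge C.\tag{5}$$

Let $\mathcal P$ be the set of polynomials of degree at most $L$ with coefficients in $n^{-L-2}\mathbb Z\cap[-n^{L+2},n^{L+2}]$. Then $|\mathcal P|\le n^C$. For $B\in\mathcal D$, an integer $j\in[2,\bar t]$ and $P\in\mathcal P$, put

$$Z(B,j,P)=\sum_{X_i\in B}\big(\mathbf 1\{Y_i>Q_j(X_i)\}-\mathbf 1\{Y_i>Q_j(X_i)+P(X_i)\}\big).$$

Let $z_i$ be the mean of the $i$th term given the design. Its conditional variance is at most $|z_i|$. By Bernstein's inequality, with probability $1-O(n^{-2})$, all these sums satisfy

$$\Big|Z(B,j,P)-\sum z_i\Big|\lesssim\Big(\log n\sum|z_i|\Big)^{1/2}+\log n.\tag{6}$$

Until Section 7 we work on the event that $Q$ is accepted and (5) and (6) hold. All arguments there are deterministic. Let $\tilde Q$ be an accepted member of any of the classes, and put $f_t=\tilde Q_t-Q_t$.

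### Two lemmas

**Lemma 1 (contact).** If $t\ge2$, $B\in\mathcal D$ and $m|B|e^{-t}\ge C_0$, then some point of $B$ satisfies $|f_t|\lesssim a_t\,(m|B|e^{-t})^{-1/2}$.

*Proof.* Let $z=C_1(m|B|e^{-t})^{-1/2}$, with $C_1$ large and $C_0\ge C_1^2$, so that $z\le1$. If $\tilde Q_t\ge Q_{t+z}$ on all of $B$, then $N_B(t;\tilde Q)\le N_B(t+z;Q)$. By (3), this implies
$$\sqrt{N_Be^{-t}}\,(1-e^{-z/2})\le6\sqrt{\log n},$$
which contradicts (5). In the same way, $\tilde Q_t\le Q_{t-z}$ cannot hold on all of $B$.

Since $|Q_{t\pm z}-Q_t|\lesssim za_t$, the continuous function $f_t/a_t$ is at most $Cz$ somewhere in $B$ and at least $-Cz$ somewhere in $B$. The intermediate value theorem finishes the proof. ∎

Let $h(t)$ be a dyadic number with $h(t)\asymp r(t)^{1/s}$. Since $me^{-t}=r(t)^{-2-d/s}$, Lemma 1 gives, for any $s$ and $2\le t\le\bar t$:

$$\text{every dyadic cube of side }h(t)\text{ contains a point where }|f_t|\lesssim a_t\,r(t).\tag{7}$$

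**Lemma 2 (norming).** Let $B_0$ be a dyadic cube of side at least $Ch$. If every dyadic subcube of side $h$ contains a point where $|F|\le\sigma$, then $\sup_{B_0}|F|\lesssim\sigma+h^s\|F\|_s$, with the norm taken on $B_0$.

*Proof.* Let $N$ be a large power of 2. On a dyadic subcube of side $Nh$, the function $F$ is within $e=C(Nh)^s\|F\|_s$ of a Taylor polynomial $P$. By equivalence of norms on polynomials, $|\nabla P|\le C(Nh)^{-1}\sup|P|$ on that subcube. Thus $\sup|P|\le\sigma+e+(C/N)\sup|P|$. Take $N\ge2C$. ∎

A related deterministic bound for local extremes is [13, Theorem 3.1].

### Localization

We use the following consequences of the product and chain rules, valid on any subcube of $[0,1]^d$:

- $\|\phi\chi\|_s\lesssim\|\phi\|_s\|\chi\|_s$, and $\|\phi\|_{s'}\lesssim\|\phi\|_s$ for $s'\le s$;
- $\|e^\phi\|_s\lesssim(1+\|\phi\|_s)^{L+1}\sup e^\phi$;
- if $\phi\ge c$ and $\|\phi\|_s\le C$, then $1/\phi$ and $\log\phi$ have bounded norms.

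Define the spacing $S_t=Q_{t+1}-Q_t$ and the Pickands ratio $\pi_t=\log(S_{t+1}/S_t)$. By (1), uniformly in $z\ge0$,

$$a_{t+z}(x)=a_t(x)\exp\big(\gamma(x)z+O(e^{-\rho t})\big),\qquad \pi_t(x)=\gamma(x)+O(e^{-\rho t}).\tag{8}$$

We have $\|f_t\|_{1/L}\le e^{Ct}$ and $S_t,\tilde S_t\ge e^{-Ct}$. So (7) and Lemma 2, with $s=1/L$, give $|\tilde\pi_t-\pi_t|\le e^{Ct}m^{-c}$. Taking $t$ to be a small multiple of $\log n$ in (8), we get

$$\|\tilde\gamma-\gamma\|_\infty\le n^{-c}.\tag{9}$$

Now fix $x_0$ and write $\gamma=\gamma(x_0)$. Let $B_0\ni x_0$ be a dyadic cube of side $\asymp(\log n)^{-L}$. **From here to the end of Section 6, all norms are taken on $B_0$**, and $\|\cdot\|$ is the sup norm. All bandwidths used below are at most $n^{-c}$, so Lemma 2 applies.

On $B_0$, the indices of both models equal $\gamma+O(1/\log n)$. Hence each model, with its own smoothness $s$, satisfies

$$a_t\asymp e^{\gamma t},\qquad\|a_t\|_s\lesssim t^{L+1}e^{\gamma t}\qquad(1\le t\le2\log n).\tag{10}$$

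## 4. Passing from one level to another

Lemma 2 loses a constant factor each time it is used, which would be too costly over $\log n$ levels. Part (b) of the next lemma shows that, over long stretches of levels, the errors only add.

Put $K=2L+2$ and $b(t)=t^Ke^{\gamma t}r(t)$.

**Lemma 3 (propagation).** Let $s\in[1/L,L]$ and $2\le u\le u'\le\bar t$. Suppose that $f_t=F_t+W_t$ on $B_0$ and that, for $u\le t'\le t\le u'$,

$$\|W_t\|\le\sigma,\qquad\|F_u\|_s\lesssim u^Ke^{\gamma u},\qquad\|F_t-F_{t'}\|_s\lesssim\int_{t'}^tz^Ke^{\gamma z}\,dz.$$

There is a constant $\kappa>0$ such that:

(a) $\|f_u\|\lesssim\sigma+b(u)$, and $\|f_t\|\lesssim\sigma+\|f_{t'}\|+(1+t-t')e^{\gamma_-(t-t')}b(t)$.

(b) If $u'-u\le\kappa\log m$, then $\|f_{u'}\|\lesssim\sigma\log n+\sum_{j=\lfloor u\rfloor}^{\lfloor u'\rfloor}b(j)$.

(c) In all cases, $\|f_{u'}\|\lessapprox\sigma+\max_{u\le t\le u'}e^{\gamma t}r(t)$.

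*Proof.* (a) Apply (7) and Lemma 2 to $F_u$ and to $F_t-F_{t'}$, using $\|F_{t'}\|\le\|f_{t'}\|+\sigma$.

(b) Put $M=m^\kappa$, $A=e^{\gamma u}$, $r=r(u)$ and $\nu=1/(4dL)$. The exponents $C$ below do not depend on $\kappa$. Since $r\le n^{-c}$, we can choose $\kappa$ so that every expression $r^\nu M^C$ that occurs tends to zero.

By (a), $\|f_t\|\lesssim\sigma+ArM^C$ on $[u,u']$. If $\sigma$ is the larger term, we are done. So assume $\sigma+\|f_t\|\le ArM^C$. We also have $\|F_t\|_s\le AM^C$ and $AM^{-C}\le a_t\le AM^C$.

*Linearizing the counts.* Fix an integer $j\in[u,u']$ and a dyadic cube $B'\subset B_0$ of side $\asymp r^{(1+\nu)/s}$. Since $me^{-u}=r^{-2-d/s}$ and $\nu d/s\le1/4$, (5) gives

$$k:=N_{B'}e^{-j}\gtrsim r^{-7/4}M^{-1}\log n.$$

Round the Taylor polynomial of $F_j$ and add constants. This gives $P_\pm\in\mathcal P$ such that, on $B'$,

$$P_-\le f_j\le P_+,\qquad P_+-P_-\lesssim\sigma+Ar^{1+\nu}M^C.$$

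For $P=P_\pm$ we have $|P|/a_j\le rM^C=o(1)$ on $B'$. Since $Q_{j+z}-Q_j=a_j(z+O(z^2))$ for $|z|\le1$, it follows that $z_i=e^{-j}\big(P/a_j+O(P^2/a_j^2)\big)$, evaluated at $X_i$.

Let $\operatorname{av}_B$ denote the average over the design points in $B$. Then (6) gives

$$\Big|\frac{Z(B',j,P)}k-\operatorname{av}_{B'}\frac P{a_j}\Big|\le M^C\big(r^2+r^{11/8}+r^{7/4}\big)\lesssim r^{1+\nu}M^C.$$

The difference $N_{B'}(j;Q)-N_{B'}(j;\tilde Q)$ lies between $Z(B',j,P_-)$ and $Z(B',j,P_+)$. Let $B\subset B_0$ be dyadic of side $\asymp h(j)$. Summing over the cubes $B'\subset B$,

$$\Big|\frac{N_B(j;Q)-N_B(j;\tilde Q)}{N_Be^{-j}}-\operatorname{av}_B\frac{f_j}{a_j}\Big|\lesssim\sigma e^{-\gamma j}+r^{1+\nu}M^C.$$

*Bounding the increments.* The first fraction is $O(r(j))$, because both models are accepted. The relative oscillation of $a_j$ on $B$ is $O(j\,h(j)^{s\wedge1})\le r^\nu M^C$. Therefore

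$$|\operatorname{av}_Bf_j|\lesssim\sigma+e^{\gamma j}r(j)+Ar^{1+\nu}M^C\lesssim\sigma+e^{\gamma j}r(j).$$

If $j+1\le u'$, the same bound holds for $f_{j+1}$ on the same cubes. It then holds for the average of $F_{j+1}-F_j$, and by continuity for its value at some point of each cube. Lemma 2 gives
$$\|F_{j+1}-F_j\|\lesssim\sigma+b(j).$$
Sum over $j$, and use (a) for the initial value and for the fractional steps at the two ends.

(c) Split $[u,u']$ into boundedly many intervals of length at most $\kappa\log m$, and apply (b) to each in turn. On a later interval starting at $u_1$, use the decomposition $f_t=(F_t-F_{u_1})+(W_t+F_{u_1})$. ∎

**Lemma 4 (extrapolation).** Let $2\le u\le\bar t$ and $\omega\ge e^{-\rho u}\vee e^{-\tilde\rho u}$. Suppose that $|f_{u+i}(x_0)|\lesssim\omega e^{\gamma u}$ for $i=0,1,2$. If $\omega\le c$, then $|\tilde\gamma(x_0)-\gamma|\lesssim\omega$. Moreover,

$$|f_{u+v}(x_0)|\lesssim\omega e^{\gamma u}H_\gamma(v),$$

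provided that either $\gamma\le-\eta$, or $\omega\le c$ and $\omega v\lesssim1$.

*Proof.* Work at $x_0$, and first let $\omega\le c$. Then $\tilde S_{u+i}/S_{u+i}=1+O(\omega)$ for $i=0,1$. By (8), $\tilde\gamma-\gamma=O(\omega)$ and $\tilde a_u/a_u=1+O(\omega)$. Using (8) again,

$$|\tilde a_{u+z}-a_{u+z}|\lesssim\omega(1+z)e^{\gamma(u+z)+C\omega z}.$$

Integrate over $0\le z\le v$.

If $\omega>c$ and $\gamma\le-\eta$, then (8)–(10) directly give $|f_{u+v}-f_u|\lesssim e^{\gamma u}\lesssim\omega e^{\gamma u}$. ∎

## 5. Proof of Theorem 1

In this section both models lie in $\mathcal F(s,\rho)$.

### 5.1 The case γ ≥ −1/2

Lemma 3(c), with $u=2$, $F=f$ and $\sigma=0$, gives

$$\|f_t\|\lessapprox m^{-w}e^{(\gamma+w)_+t}\qquad(2\le t\le\bar t).\tag{11}$$

We first remove the logarithms when $|\gamma+w|\ge\eta$.

*Suppose $\gamma\le-w-\eta$.* Then $\sum_jb(j)\lesssim m^{-w}$, so Lemma 3(b) gives $\|f_t\|\lesssim m^{-w}$ for $t\le\kappa\log m$. If $t'\le t\le(1+\eta)t'$, then $wt-gt'\le-\eta t'/2$, and Lemma 3(a) gives $\|f_t\|\lesssim\|f_{t'}\|+m^{-w}$. Boundedly many such steps lead from $\kappa\log m$ to $\bar t$.

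*Suppose $\gamma\ge-w+\eta$.* Let $T\ge1$ be a constant to be chosen, and put

$$E(u)=e^{-\gamma u}\big(\|f_u\|+\|f_{u+1}\|\big).$$

For $z\in\{T,T+1\}$ define

$$G=\frac{Q_{u+z}-Q_u}{S_u}=\frac{\int_0^z(a_{u+y}/a_u)\,dy}{\int_0^1(a_{u+y}/a_u)\,dy},$$

and define $\tilde G$ likewise. By (1), $\|G\|_s,\|\tilde G\|_s\le C_T$ uniformly in $u$. By (10), $\|\tilde G\|\le CTe^{\gamma_+T}$ with $C$ independent of $T$. We have the identity

$$\frac{f_{u+z}}{S_u}=(\tilde G-G)+\frac{f_u+(f_{u+1}-f_u)\tilde G}{S_u}.$$

The last fraction is at most $CTe^{\gamma_+T}E(u)$ in absolute value. Apply (7) at level $u+z\le\bar t$, and Lemma 2 to $\tilde G-G$. This yields

$$E(u+T)\le C_1Te^{\gamma_-T}E(u)+C_Tr(u),$$

with $C_1$ independent of $T$. Since $\gamma_-\le w-\eta$, we can choose $T$ so that $C_1Te^{\gamma_-T}\le e^{wT}/2$. Then

$$\frac{E(u+T)}{r(u+T)}\le\frac12\,\frac{E(u)}{r(u)}+C_T.$$

By Lemma 3(a), the ratio is bounded on $[2,2+T]$. So it is bounded on $[2,\bar t-1]$, which is (11) without logarithms.

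*Conclusion.* For $t\le\tau$, (11) is the claim. For $t>\tau$, apply Lemma 4 with $u=\tau$ and
$$\omega=\Lambda\,\varepsilon\,e^{(\gamma+w)_-\tau},$$
where $\Lambda=1$ if $|\gamma+w|\ge\eta$ and $\Lambda=(\log n)^C$ otherwise. The proviso of the lemma holds, because $\gamma>-\eta$ implies $\omega=\varepsilon$ and $t\le1/\varepsilon$. For $\gamma\ge-w+\eta$ we have $\omega=\varepsilon$, and the lemma also gives the bound on $\tilde\gamma-\gamma$.

### 5.2 The case γ < −1/2

Here we estimate the endpoint first. Let $V_t=Q_\infty-Q_t$.

For all $y\ge0$ we have $\|a_{t+y}/a_t\|_s\lesssim(1+y)^{L+1}e^{-y/4}$. So $V_t/a_t$ has bounded Hölder norm, and it is bounded below. Consequently

$$\|Q_\infty\|_s\lesssim1,\qquad\|\log V_t\|_s\lesssim t,\qquad\|\log V_t-\log V_{t'}\|_s\lesssim1+|t-t'|.\tag{12}$$

Also $V_t\asymp e^{-gt}$ for $t\le\log m$. The same statements hold for $\tilde Q$.

Take a dyadic $h\asymp\delta^{1/s}$, and define $t^\circ$ by $mh^de^{-t^\circ}=C_0$. Then $e^{-gt^\circ}\asymp\delta$. By Lemma 1, each cube of side $h$ in $B_0$ contains a point where $|f_{t^\circ}|\lesssim\delta$, and hence $|f_\infty|\lesssim\delta$. Lemma 2 gives

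$$\|f_\infty\|\lesssim\delta.$$

For $t\ge\log m$ this finishes the proof, since $|f_t-f_\infty|\lesssim m^{-g}\le\delta$.

For $t\le\log m$, put $\psi_t=\log(\tilde V_t/V_t)$, so that

$$|f_t-f_\infty|\asymp e^{-gt}|\psi_t|.\tag{13}$$

At the points given by (7) we have $|\psi_t|\lesssim r(t)+\delta e^{gt}$. Apply Lemma 2 to $\psi_{t+T}-\psi_t$, using (12). For $t+T\le\bar t$,

$$\|\psi_{t+T}\|\le C_1\|\psi_t\|+C_T\big(r(t)+\delta e^{gt}\big).$$

Both $r(t)$ and $e^{gt}$ grow at exponential rate at least $w$. Choose $T$ with $e^{wT}\ge2C_1$, and start the induction by applying Lemma 2 to $\psi_t$ for $t\le2+T$. We obtain

$$\|\psi_t\|\lesssim r(t)+\delta e^{gt}\qquad(2\le t\le\bar t).\tag{14}$$

Finally, (8) shows that for $t\ge u$,

$$\log V_t(x)=\log V_u(x)+\gamma(x)(t-u)+O(e^{-\rho u}).\tag{15}$$

Applying this to both models gives

$$\|\psi_t\|\lesssim(1+t-u)\big(\|\psi_u\|+\|\psi_{u+1}\|+e^{-\rho u}+e^{-\tilde\rho u}\big).\tag{16}$$

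Use (14) for $t\le\tau$, and (16) with $u=\tau$ for $t>\tau$. Since $(1+v)e^{-gv}\lesssim1$, (13) gives $\|f_t\|\lesssim R_{s,\rho}(t,\gamma)$. ∎

## 6. Proof of Theorem 3

The classes are not nested: one model may be smoother in $x$, while the other approaches its limiting tail faster. We bound the distance between models from two different classes, in the spirit of the between-class modulus of Cai and Low [18].

**Proposition 5.** Let $Q^{(i)}\in\mathcal F(s_i,\rho_i)$ for $i=1,2$, where one is the true model and the other is accepted. Put $R_i=R_{s_i,\rho_i}(t,\gamma)$. If $t\le L\log n$ or $\gamma\le-\eta$, then

$$|Q^{(1)}_t(x_0)-Q^{(2)}_t(x_0)|\lessapprox R_1+R_2.$$

This implies Theorem 3. The true triple is a candidate, so by (4) and (9) the selected triple satisfies $R_{\tilde s,\tilde\rho}(t,\gamma)\lesssim R_{s,\rho}(t,\gamma)$.

*Proof.* Assume $s_1\ge s_2$, and let $f=Q^{(1)}-Q^{(2)}$. The sign of $f$ is immaterial in the preceding lemmas. A subscript $i$ on $w,r,h,\tau,\varepsilon,\delta$ refers to class $i$.

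Section 5 uses the Hölder bounds in (1) only up to constants, so it applies to this pair with parameters $(s_2,\rho_1\wedge\rho_2)$. The resulting rate equals $R_2$ in each of three cases: $\rho_1\ge\rho_2$; $t\le\tau_2$; or $-1/2\le\gamma\le-w_2$.

We may therefore assume that $\rho_1<\rho_2$, so that $\tau_1>\tau_2$, and that $t>\tau_2$. Two cases remain.

*Case $\gamma>-w_2$.* We show that above level $\tau_2$, the rougher model is close to a smoother one. Let $S$ and $\pi$ be the spacing and Pickands ratio of $Q^{(1)}$ at level $\tau_2$. Define

$$Q^{(3)}_{\tau_2+z}=Q^{(1)}_{\tau_2}+S\,\frac{\int_0^ze^{\pi y}\,dy}{\int_0^1e^{\pi y}\,dy}.$$

By (11), $\|f_{\tau_2+i}\|\lessapprox\varepsilon_2e^{\gamma\tau_2}$ for $i=0,1,2$. Together with (8) for $Q^{(2)}$, this gives
$$\|S/S^{(2)}_{\tau_2}-1\|\lessapprox\varepsilon_2,\qquad\|\pi-\gamma^{(2)}\|\lessapprox\varepsilon_2.$$
So for $\tau_2\le t\le\bar t$ we have $\|\partial_tQ^{(3)}_t/a^{(2)}_t-1\|\lessapprox\varepsilon_2$. Integrating,

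$$\|Q^{(3)}_t-Q^{(2)}_t\|\lessapprox\sigma(t):=\varepsilon_2\,e^{\gamma\tau_2+\gamma_+(t-\tau_2)}.$$

On the other hand, $\|\pi\|_{s_1}\lesssim1$, and hence $\|\partial_tQ^{(3)}_t\|_{s_1}\lesssim t^Ke^{\gamma t}$.

Apply Lemma 3(c) with smoothness $s_1$, $u=\tau_2$, $F=Q^{(1)}-Q^{(3)}$ and $W=Q^{(3)}-Q^{(2)}$. Since $\sigma(t)$ and $e^{\gamma t}r_1(t)$ are nondecreasing,

$$\|f_t\|\lessapprox\sigma(t)+e^{\gamma t}r_1(t)\qquad(\tau_2\le t\le\tau_1+2).\tag{17}$$

In the range of the proposition, $e^{\gamma_+v}\lesssim H_\gamma(v)\lessapprox e^{\gamma_+v}$, so $\sigma(t)\lesssim R_2$. Thus (17) proves the claim for $t\le\tau_1$.

For $t>\tau_1$, apply Lemma 4 with $u=\tau_1$ and

$$\omega=(\log n)^C\big(\varepsilon_1+\varepsilon_2e^{\gamma_-(\tau_1-\tau_2)}\big).$$

Because $\gamma_-<w_2$, we have $\omega\lessapprox r_2(\tau_1)\le n^{-c}$, so the proviso holds. The lemma gives $|f_t(x_0)|\lessapprox R_1+\sigma(t)$.

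*Case $\gamma<-1/2$.* Section 5.2 with smoothness $s_2$ gives $\|f_\infty\|\lesssim\delta_2$, which settles $t\ge\log m$.

Let $\ell^{(i)}_t$ be the affine function of $t$ that agrees with $\log V^{(i)}_t$ at $\tau_2$ and $\tau_2+1$. Decompose $\psi_t=\log(V^{(1)}_t/V^{(2)}_t)$ as

$$\psi_t=\big(\log V^{(1)}_t-\ell^{(1)}_t\big)+\big(\ell^{(1)}_t-\ell^{(2)}_t\big)+\big(\ell^{(2)}_t-\log V^{(2)}_t\big).$$

By (12), the first term has $s_1$-Hölder norm $O(\log n)$. By (14) and (15), the other two are $\lessapprox\varepsilon_2+\delta_2e^{g\tau_2}$ in sup norm. By (7) and (13), each cube of side $h_1(t)$ contains a point where $|\psi_t|\lesssim r_1(t)+\delta_2e^{gt}$. Lemma 2 therefore gives

$$\|\psi_t\|\lessapprox\varepsilon_2+r_1(t\wedge\tau_1)+\delta_2e^{gt}$$

for $\tau_2\le t\le\tau_1+1$. By (16) with $u=\tau_1$, this bound extends to $t\le\log m$. Now (13) gives $\|f_t\|\lessapprox R_1+R_2$. ∎

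## 7. Proof of Theorem 2

Constants may now depend on $\gamma_0$, and $g=-\gamma_0$.

### Three perturbations

Let $U$ have density $p(z)=\frac12e^{-|z-\log2|}$. Then $\mathbb P(U>z)=e^{-z}$ for $z\ge1$. For real $z$ put

$$a^0(z)=e^{\gamma_0(z-1)_+},\qquad Q^0(z)=\int_1^za^0.$$

Let $u=t\wedge\tau$, $v=t-u$ and $y=(z-u+1)_+$. Fix a smooth function $J$ with $J=0$ on $(-\infty,0]$, $0\le J'\le1$, and $J'=1$ on $[1,\infty)$.

For small $\theta\ge0$, define $Q^\theta$, with derivative $a^\theta$, in one of three ways:

- **(A)** $a^\theta(z)=a^0(z)e^{-\theta J(y)}$ and $Q^\theta(1)=0$, for $\gamma_0>-1/2$.
- **(B)** $Q^\theta=Q^0+\theta$, for $\gamma_0<0$.
- **(C)** $Q^\theta(z)=Q^0(z+\theta J(y))$, for $\gamma_0<-1/2$.

For $z\ge1$, their von Mises functions are respectively

$$\gamma_0-\theta J'(y),\qquad\gamma_0,\qquad\gamma_0(1+\theta J'(y))+\frac{\theta J''(y)}{1+\theta J'(y)}.\tag{18}$$

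Let $D(\theta)=\int(\sqrt{dP^\theta}-\sqrt{dP^0})^2$, where $P^\theta$ is the law of $Q^\theta(U)$.

**Lemma 6.** Suppose that $\Delta$ is nondecreasing and
$$1\wedge\Big(\frac{|Q^\theta-Q^0|}{a^0}+\Big|\log\frac{a^\theta}{a^0}\Big|\Big)\le\Delta.$$
Then $D(\theta)\lesssim\mathbb E[1\wedge\Delta(U)^2]$.

*Proof.* Let $z^*=\sup\{z:\Delta(z)\le c\}$. If the set is empty, there is nothing to prove.

Since $\log a^0$ is Lipschitz, for $z<z^*$ we can write $Q^\theta(z)=Q^0(z+\phi)$ with $|\phi|\le C\Delta(z)\le1$. The two densities at this point are $p(z)/a^\theta(z)$ and $p(z+\phi)/a^0(z+\phi)$. Their ratio is $1+O(\Delta(z))$. So the half-line below $Q^\theta(z^*)$ contributes at most $C\,\mathbb E[\Delta(U)^2;\,U<z^*]$ to $D(\theta)$.

Under either law, the rest of the line has mass at most
$$\mathbb P(U\ge z^*-1)\lesssim\mathbb P(U>z^*)\lesssim\mathbb E[1\wedge\Delta(U)^2].\qquad∎$$

In the three cases we may take $\Delta$ to be

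$$C\theta\,y(1+y)e^{(\gamma_0)_-y},\qquad\theta e^{g(z-1)_+},\qquad C\theta(1+y)\mathbf 1\{y>0\}.$$

Integration gives $D(\theta)\lesssim\theta^2e^{-u}$ in cases (A) and (C). In case (B) it gives

$$D(\theta)\lesssim\theta^2\ \ (g<\tfrac12),\qquad D(\theta)\lesssim\theta^2\log(1/\theta)\ \ (g=\tfrac12),\qquad D(\theta)\lesssim\theta^{1/g}\ \ (g>\tfrac12).$$

For $\theta\le\varepsilon$, the separation $|Q^\theta(t)-Q^0(t)|$ is bounded below as follows.

- In case (A) it equals $\int_{u-1}^ta^0(z)(1-e^{-\theta J(y)})\,dz\gtrsim\theta e^{\gamma_0u}H_{\gamma_0}(v\wedge\varepsilon^{-1})$. The assumption on $t$ gives $H_{\gamma_0}(v\wedge\varepsilon^{-1})\asymp H_{\gamma_0}(v)$.
- In case (B) it equals $\theta$.
- In case (C) it is $\gtrsim\theta(1+v)e^{\gamma_0t}$ for $t\le\log m$.

### Placing the perturbations in space

Choose the amplitude $A=r(u)$ in cases (A) and (C). In case (B), choose $A=m^{-w}$, $n^{-w}$ or $\delta$, according as $g<1/2$, $g=1/2$ or $g>1/2$.

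Partition $[0,1]^d$ into dyadic cubes of side $h\asymp A^{1/s}$. Let $\zeta_k$ be a fixed smooth bump rescaled to the $k$th cube, with values in $[0,1]$ and value 1 at the centre. For bits $\omega_k\in\{0,1\}$ and a small constant $\lambda>0$, put

$$\theta(x)=\lambda A\sum_k\omega_k\zeta_k(x),\qquad Y=Q^{\theta(X)}(U),$$

with $U$ independent of $X$.

These models belong to $\mathcal F(s,\rho)$ when $\lambda$ is small. The Hölder conditions follow from $\|\theta\|_s\lesssim\lambda$, $|\gamma_0|<L$ and (18). In case (B) the von Mises function is constant. In cases (A) and (C) it equals its limit for $z\ge u$, and for $z\le u$ it differs from its limit by at most
$$C\lambda r(u)\le C\lambda e^{-\rho u}\le Le^{-\rho z},$$
because $u\le\tau$. In every case $\|\gamma-\gamma_0\|_\infty\le\varepsilon$.

The choice of $A$ ensures that

$$nh^d\sup_{\theta\le\lambda A}D(\theta)\le C\lambda^{1/L}\log n.\tag{19}$$

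### Testing

We finish with the standard product argument for sup-norm lower bounds. Give the bits independent uniform priors and condition on the design. With probability tending to one, every cube contains $O(nh^d)$ design points.

The Bayes error for one bit is at least a quarter of the squared Hellinger affinity of the data in its cube. By (19), it is at least $\frac14n^{-C\lambda^{1/L}}$. The posterior factorizes over the cubes, and there are at least $n^c$ of them. So the probability that any procedure recovers all the bits is at most

$$\exp\big(-\tfrac14n^{c-C\lambda^{1/L}}\big),$$

which tends to zero for small $\lambda$.

An estimator whose sup-norm error is below half the separation at $\theta=\lambda A$ would recover every bit from its values at the centres. This gives the required lower bounds:

- For $\gamma_0>-w$, use (A).
- For $-1/2\le\gamma_0\le-w$, use (B).
- For $\gamma_0<-1/2$, use (B) for the term $\delta$ and (C) for the second term. When $t>\log m$, the second term is $O(\delta)$.

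For the index, use (A) with $u=\tau$. The two possible values of $\gamma$ at each centre then differ by $\lambda\varepsilon$. ∎

## References

1. A. Daouia, L. Gardes, S. Girard. On kernel smoothing for extremal quantile regression. *Bernoulli* 19 (2013), 2557–2589.
2. P. Hall, A. H. Welsh. Best attainable rates of convergence for estimates of parameters of regular variation. *Ann. Statist.* 12 (1984).
3. H. Drees. Minimax risk bounds in extreme value theory. *Ann. Statist.* 29 (2001), 266–294.
4. S. Y. Novak. Lower bounds to the accuracy of inference on heavy tails. arXiv:1403.3278.
5. A. Carpentier, A. K. H. Kim. Adaptive and minimax optimal estimation of the tail coefficient. arXiv:1309.2585.
6. S. Boucheron, M. Thomas. Tail index estimation, concentration and adaptivity. arXiv:1503.05077.
7. J. Lederer, A. Sabourin, M. Taheri. Adaptive tail index estimation: minimal assumptions and non-asymptotic guarantees. arXiv:2505.22371.
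8. G. Durrieu, I. Grama, Q.-K. Pham, J.-M. Tricot. Nonparametric adaptive estimation of conditional probabilities of rare events and extreme quantiles. *Extremes* 18 (2015).
9. T. Yoshida. Asymptotic theory for extreme value generalized additive model. arXiv:2303.02402.
10. S. Engelke, N. Gnecco, A. Sabourin. Extrapolation in statistical learning with extreme value theory. arXiv:2605.01909.
11. W. Härdle, B. U. Park, A. B. Tsybakov. Estimation of non-sharp support boundaries. *J. Multivariate Anal.* 55 (1995).
12. P. Hall, I. Van Keilegom. Nonparametric "regression" when errors are positioned at end-points. *Bernoulli* 15 (2009), 614–633.
13. M. Jirak, A. Meister, M. Reiß. Adaptive function estimation in nonparametric regression with one-sided errors. *Ann. Statist.* 42 (2014), 1970–2002.
14. H. Drees, N. Neumeyer, L. Selk. Hypotheses tests in boundary regression models. arXiv:1408.3979.
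15. P. Hall, M. Nussbaum, S. E. Stern. On the estimation of a support curve of indeterminate sharpness. *J. Multivariate Anal.* 62 (1997).
16. L. Dümbgen. Confidence bands for convex median curves using sign-tests. arXiv:math/0609285.
17. P. L. Davies, A. Kovac, M. Meise. Nonparametric regression, confidence regions and regularization. arXiv:0711.0690.
18. T. T. Cai, M. G. Low. An adaptation theory for nonparametric confidence intervals. *Ann. Statist.* 32 (2004).
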